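\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of critical norm blow-up for radial solutions\\
of the intercritical inhomogeneous NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radial solutions in $\dot H^{s_c}\cap\dot H^1$ of
\[
i\partial_t u+\Delta u+|x|^{-b}|u|^{2\sigma}u=0,\qquad x\in\Real^N,\quad N\geq3,
\]
where $s_c=\frac N2-\frac{2-b}{2\sigma}\in(0,1)$. Adapting the method of Merle and Rapha\"el, Cardoso and Farah proved that non-positive energy forces blow-up in finite time. They also proved that, if the gradient blows up at least at the scaling rate, then the norm in the critical space $L^{\sigma_c}$, $\sigma_c=\frac{2N\sigma}{2-b}$, exceeds a power of $|\log(T^*-t)|$. We give a short proof of both theorems. It uses only the concavity of a small localized variance and a count of scales, and it yields the explicit bounds
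\[
\|u(t)\|_{L^{\sigma_c}}\geq c|\log(T^*-t)|^{1/\sigma_c},\qquad
\|u(t)\|_{\dot H^{s_c}}\geq c|\log(T^*-t)|^{1/2}.
\]
The second bound needs no assumption on the gradient.
\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem for the inhomogeneous nonlinear Schr\"odinger (INLS) equation
\begin{equation}\label{PVI}
\begin{cases}
i\partial_t u+\Delta u+|x|^{-b}|u|^{2\sigma}u=0,\quad x\in\Real^N,\ t>0,\\
u(0)=u_0,
\end{cases}
\end{equation}
in the range
\begin{equation}\label{range}
N\geq3,\qquad 0<b<\min\Big\{\frac N2,2\Big\},\qquad \frac{2-b}{N}<\sigma<\frac{2-b}{N-2}.
\end{equation}
Setting $b=0$ gives the classical NLS equation. The flow conserves the energy
\[
E[u]=\frac12\int|\nabla u|^2\,dx-\frac1{2\sigma+2}\int|x|^{-b}|u|^{2\sigma+2}\,dx.
\]
The equation is invariant under time reversal $u(x,t)\mapsto\bar u(x,-t)$ and under the scaling
\begin{equation}\label{scaling}
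u_R(x,t)=R^{\frac{2-b}{2\sigma}}u(Rx,R^2t),\qquad R>0.
\end{equation}
This scaling preserves the norms of the spaces $\dot H^{s_c}\subset L^{\sigma_c}$, where
\[
s_c=\frac N2-\frac{2-b}{2\sigma},\qquad \sigma_c=\frac{2N\sigma}{2-b}.
\]
The condition on $\sigma$ in \eqref{range} says that $0<s_c<1$, and it implies $\sigma<2$.

The local theory is due to Cardoso, Farah and Guzm\'an \cite{CFG}. Under \eqref{range}, each $u_0\in\dot H^{s_c}\cap\dot H^1$ generates a unique maximal solution $u\in C([0,T^*);\dot H^{s_c}\cap\dot H^1)$, which is radial if $u_0$ is. If $T^*<\infty$, there are $c_1,\theta>0$ such that
\begin{equation}\label{alternative}
\|u(t)\|_{\dot H^{s_c}}+\|\nabla u(t)\|_{L^2}\geq c_1(T^*-t)^{-\theta}.
\end{equation}

For negative energy data in $H^1$, finite time blow-up was proved by Farah \cite{Farah} when the variance is finite and by Dinh \cite{Dinh} in the radial case. These results extend those of Glassey \cite{Glassey} and of Ogawa and Tsutsumi \cite{OT} for $b=0$. In $\dot H^{s_c}\cap\dot H^1$ the mass may be infinite, and the problem is harder. For $b=0$ it was solved in the radial case by Merle and Rapha\"el \cite{MR}, who also showed that the critical norm of a radial blow-up solution grows at least like a power of $|\log(T^*-t)|$. Cardoso and Farah \cite{CF} carried both results over to \eqref{PVI}. The same scheme was later applied to non-radial solutions with $\sigma<2/N$ in \cite{CF2}, and to the equation with an inverse-square potential in \cite{CCF}.

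Our purpose is to give a simpler proof of the two main theorems of \cite{CF}. Both come out in a more precise form. The first one is \cite[Theorem 1.1]{CF}, where the zero solution is tacitly excluded, together with a bound on the lifespan.

\begin{thm}\label{thm1}
Assume \eqref{range}, and let $u_0\in\dot H^{s_c}\cap\dot H^1$ be radial and nonzero with $E[u_0]\leq0$. Then $T^*<\infty$. More precisely, for some $C=C(N,\sigma,b)$,
\[
T^*\leq\|\nabla u_0\|_{L^2}^{-\frac2{1-s_c}}\exp\big(C+C\|u_0\|_{L^{\sigma_c}}^{\sigma_c}\big).
\]
\end{thm}

The second one is \cite[Theorem 1.2]{CF}, with an explicit exponent.

\begin{thm}\label{thm2}
Assume \eqref{range}, and let $u_0\in\dot H^{s_c}\cap\dot H^1$ be radial with $T^*<\infty$. Suppose that, for some $c_0>0$ and all $t$ near $T^*$,
\begin{equation}\label{gradrate}
\|\nabla u(t)\|_{L^2}\geq c_0(T^*-t)^{-\frac{1-s_c}2}.
\end{equation}
Then there is $c=c(N,\sigma,b)>0$ such that, for all $t$ near $T^*$,
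\begin{equation}\label{rate}
\|u(t)\|_{L^{\sigma_c}}\geq c\,|\log(T^*-t)|^{1/\sigma_c}.
\end{equation}
In particular, for every $0<\gamma<1/\sigma_c$ and $t$ near $T^*$,
\[
C\|u(t)\|_{\dot H^{s_c}}\geq\|u(t)\|_{L^{\sigma_c}}\geq|\log(T^*-t)|^{\gamma}.
\]
\end{thm}

The proof in \cite{MR,CF} controls a large Morrey--Campanato seminorm and a dispersive integral by a joint bootstrap, which needs a separate estimate of the initial momentum. It then locates mass in the data and selects a family of times and disjoint annuli. We avoid these steps by using the virial identity only at scales where the localized variance is small.

We choose a weight equal to $|x|^2$ near the origin whose tail decays so slowly that the variance controls its own error terms. The variance at radius $R$ is then concave in time as long as it is small compared with $R^{2+2s_c}$, and it cannot stay that small for a time $R^2$. A nonnegative concave function grows at most linearly. Hence, if the data are small at scale $R$, an estimate at scale $R/\Gamma$ yields one at scale $R$ on a time interval that is longer by a factor $\Gamma^{2+s_c}$. Scaling allows only the factor $\Gamma^2$. So the data must fail to be small at a fixed proportion of the scales, and each such scale contributes a fixed amount to the critical norm.

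Several ingredients come from earlier work. The concavity of a localized variance, and the continuity argument that keeps it small, are due to Ogawa and Tsutsumi \cite{OT,OT2}. Our radial inequality is a weighted form of that of Strauss \cite{Strauss}. From Merle and Rapha\"el \cite{MR} we take the ideas of solving backwards from a time near $T^*$, of gaining from $s_c>0$ by comparing different time scales, and of adding up mass over many spatial scales. What is new, as far as we know, is the use of the slowly decaying weight, the two-scale Proposition \ref{prop1} and the count in Proposition \ref{prop2}.

The same count gives a rate for the Sobolev norm without the hypothesis \eqref{gradrate}. In that generality, \cite[Corollary 1.3]{CF} states that this norm is unbounded.

\begin{coro}\label{cor}
Assume \eqref{range}, and let $u_0\in\dot H^{s_c}\cap\dot H^1$ be radial with $T^*<\infty$. Then there is $c>0$ such that
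\[
\|u(t)\|_{\dot H^{s_c}}\geq c\,|\log(T^*-t)|^{1/2}\qquad\text{for all $t$ near $T^*$}.
\]
\end{coro}

The proofs apply without change when $b=0$, and then \eqref{gradrate} always holds (see \cite[Section 1.1]{MR}). For the cubic equation in $\Real^3$, the exponent $1/12$ of \cite{MR} thus becomes $1/3$. For $b=0$, the exponents $1/\sigma_c$ and $1/2$ are exactly those found by Li \cite{Li} for $H^1$ solutions that blow up along a self-similar profile, such as the profiles constructed in \cite{BMR}.

Section \ref{sec2} introduces the weight and the inequalities it satisfies. Section \ref{sec3} contains the virial estimate and Section \ref{sec4} the two main propositions. Theorem \ref{thm1} is deduced in Section \ref{sec5}, and Theorem \ref{thm2} and Corollary \ref{cor} in Section \ref{sec6}. From now on \eqref{range} is assumed, and $c,C$ denote positive constants that depend only on $N,\sigma,b$.

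\section{A weighted radial Gagliardo--Nirenberg inequality}\label{sec2}

Let
\[
q=\frac{2\,(b+\sigma(N-1))}{2+\sigma}.
\]
Since $N\sigma+b=2+2\sigma s_c$, we have $\frac q2=\frac{2-\sigma}{2+\sigma}+\frac{2\sigma}{2+\sigma}\,s_c$. This is a strict convex combination of $1$ and $s_c$, so
\[
2s_c<q<2.
\]
Fix a smooth radial function $\phi$, positive away from the origin, such that, with $r=|x|$,
\begin{equation}\label{phi}
\phi=r^2\ \text{ for } r\leq1,\qquad \phi=3(1+r/3)^{-q}\ \text{ for } r\geq2,\qquad \partial_r^2\phi\leq2\ \text{ everywhere}.
\end{equation}
For example, take $\phi=r^2-\Theta(g(r))$, where $g(r)=r^2-3(1+r/3)^{-q}$ and $\Theta$ is a smooth convex function with $\Theta(y)=\max\{y,0\}$ for $|y|\geq\frac12$. Indeed, $q<2$ implies that $g$ is convex and that $g<-\frac12$ on $[0,1]$, while $g\geq1$ on $[2,\infty)$. As $\Theta$ is nondecreasing, $\Theta\circ g$ is convex. Finally $\phi\geq\frac12$ wherever $r\geq1$ and $g\leq\frac12$, and $\phi=3(1+r/3)^{-q}$ wherever $g\geq\frac12$.

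It follows from \eqref{phi} that $\phi$ is comparable to $\min\{r^2,r^{-q}\}$ and that
\begin{equation}\label{phider}
|\nabla\phi|^2\leq C\phi,\qquad |\Delta^2\phi|\leq C\phi.
\end{equation}
We measure the size of a function at scale $R>0$ by
\[
m_R(f)=R^{-2s_c}\int\phi(x/R)|f|^2\,dx.
\]

\begin{lemma}\label{lemGN}
Let $f\in\dot H^{s_c}\cap\dot H^1$.
\begin{itemize}
\item[(i)] If $R_j=\Gamma^j\lambda$ with $\lambda>0$ and $\Gamma\geq2$, then
\begin{equation}\label{sum}
\sum_{j\in\mathbb Z}m_{R_j}(f)^{\sigma_c/2}\leq C\|f\|_{L^{\sigma_c}}^{\sigma_c},\qquad
\sum_{j\in\mathbb Z}m_{R_j}(f)\leq C\|f\|_{\dot H^{s_c}}^2.
\end{equation}
\item[(ii)] If $f$ is radial, then
\begin{align}
\int_{|x|\leq1}|x|^{-b}|f|^{2\sigma+2}\,dx&\leq C\|\nabla f\|_{L^2}^{2\sigma+2},\label{inner}\\
\int_{|x|\geq1}|x|^{-b}|f|^{2\sigma+2}\,dx&\leq C\|\nabla f\|_{L^2}^{\sigma}\,m_1(f)^{1+\sigma/2}.\label{outer}
\end{align}
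\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $a\in(2s_c/q,1)$, so that $\phi^a\in L^{N/(2s_c)}$. Write $\phi=\phi^a\phi^{1-a}$. Since $\frac{2s_c}N+\frac2{\sigma_c}=1$, H\"older's inequality gives
\[
m_R(f)^{\sigma_c/2}\leq C\int\phi(x/R)^{(1-a)\sigma_c/2}|f|^{\sigma_c}\,dx.
\]
Summing two geometric series, we find $\sum_j\phi(x/R_j)^{(1-a)\sigma_c/2}\leq C$, which proves the first bound. In the same way, $q>2s_c$ gives $\sum_jR_j^{-2s_c}\phi(x/R_j)\leq C|x|^{-2s_c}$. The second bound now follows from Hardy's inequality $\||x|^{-s_c}f\|_{L^2}\leq C\|f\|_{\dot H^{s_c}}$, valid for $0<s_c<N/2$ (see \cite{Herbst}).

(ii) Since $b<2-\sigma(N-2)$, the function $|x|^{-b}$ belongs to $L^{N/(2-\sigma(N-2))}$ on the unit ball. So \eqref{inner} follows from H\"older's inequality and the embedding $\dot H^1\subset L^{2N/(N-2)}$.

Next, $f$ tends to zero along a sequence of radii going to infinity, because $f\in L^{\sigma_c}$. As $q/2<N-1$, for $r\geq1$ we get
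\begin{align*}
|f(r)|^2\leq2\int_r^\infty|f||f'|\,d\rho
&\leq2r^{\frac q2-(N-1)}\int_r^\infty\rho^{-\frac q2}|f||f'|\,\rho^{N-1}d\rho\\
&\leq Cr^{\frac q2-(N-1)}m_1(f)^{1/2}\|\nabla f\|_{L^2}.
\end{align*}
The exponent $q$ was chosen so that $b+\sigma(N-1-\frac q2)=q$. Therefore
\[
|x|^{-b}|f|^{2\sigma+2}\leq C\,m_1(f)^{\sigma/2}\|\nabla f\|_{L^2}^\sigma\,|x|^{-q}|f|^2\qquad\text{for }|x|\geq1,
\]
and integrating gives \eqref{outer}.
\end{proof}

\section{A virial estimate}\label{sec3}

Let $v$ be a radial solution of the equation, continuous on a compact time interval with values in $\dot H^{s_c}\cap\dot H^1$. We write
\[
v_0=v(0),\qquad E=E[v_0],\qquad K(t)=\|\nabla v(t)\|_{L^2},\qquad z(t)=m_1(v(t))=\int\phi|v(t)|^2\,dx.
\]
The virial identities read
\begin{align}
z'&=2\operatorname{Im}\int\bar v\,\nabla\phi\cdot\nabla v\,dx,\label{vir1}\\
z''&=4\operatorname{Re}\sum_{j,k}\int\partial^2_{jk}\phi\,\partial_jv\,\partial_k\bar v\,dx-\int\Delta^2\phi\,|v|^2\,dx\notag\\
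&\qquad-\frac2{\sigma+1}\int\Big(\sigma\Delta\phi+b\,\frac{x\cdot\nabla\phi}{|x|^2}\Big)|x|^{-b}|v|^{2\sigma+2}\,dx.\label{vir2}
\end{align}
They are standard for smooth compactly supported radial weights (see \cite[Proposition 7.2]{FG}). To obtain them for $\phi$, write them in time-integrated form for $\chi(x/n)\phi(x)$, with $\chi$ a radial cutoff, and let $n\to\infty$. Each integrand is dominated by
\[
C\big(|\nabla v|^2+(1+|x|)^{-q}|v|^2+|x|^{-b}|v|^{2\sigma+2}\big),
\]
which is continuous in time with values in $L^1$ by Lemma \ref{lemGN}. In particular $z$ is of class $C^2$.

By \eqref{vir1} and \eqref{phider} we have $|z'|\leq CKz^{1/2}$, and hence
\begin{equation}\label{flux}
z(t)^{1/2}\leq z(0)^{1/2}+C\int_0^tK\,dt'.
\end{equation}
Since $v$ is radial, the first term in \eqref{vir2} equals $4\int\partial_r^2\phi\,|\nabla v|^2\,dx\leq8K^2$. The bracket in the last term is bounded, and on the unit ball it equals $2(N\sigma+b)=4(1+\sigma s_c)$. Moreover $\frac1{\sigma+1}\int|x|^{-b}|v|^{2\sigma+2}\,dx=K^2-2E$. Using \eqref{phider} and \eqref{outer}, we conclude that
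\begin{equation}\label{virial}
z''\leq-8\sigma s_cK^2+16(1+\sigma s_c)E+Cz+CK^\sigma z^{1+\sigma/2}.
\end{equation}

\begin{lemma}\label{lemconcave}
There is $\varepsilon=\varepsilon(N,\sigma,b)\in(0,1)$ with the following property. If $v$ is a radial solution on $[0,\tau]$ with
\[
E\leq\varepsilon,\qquad \max_{[0,\tau]}z\leq\varepsilon,\qquad \max_{[0,\tau]}K\geq1,
\]
then $z''\leq-4\sigma s_cK^2$ on $[0,\tau]$, and $\tau<1$.
\end{lemma}

\begin{proof}
The definition of the energy, \eqref{inner} and \eqref{outer} give a constant $C_0=C_0(N,\sigma,b)$ such that
\[
\tfrac12K^2\leq\varepsilon+C_0K^{2\sigma+2}+C_0\,\varepsilon K^\sigma\qquad\text{on }[0,\tau].
\]
Fix $\kappa\in(0,1)$ with $C_0\kappa^{2\sigma}\leq\frac14$. If $(1+C_0)\varepsilon<\kappa^2/4$, this inequality shows that $K$ never takes the value $\kappa$. As $K$ is continuous and $\max K\geq1$, we have $K>\kappa$ on $[0,\tau]$.

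Since $\sigma<2$, it follows that $1+K^\sigma\leq2\kappa^{-2}K^2$. So, for $\varepsilon$ small, \eqref{virial} yields
\[
z''\leq-8\sigma s_cK^2+C\varepsilon(1+K^\sigma)\leq-4\sigma s_cK^2.
\]
In particular $z''\leq-4\sigma s_c\kappa^2$, and Taylor's formula at $\tau/2$ gives
\[
0\leq z(0)+z(\tau)\leq2z(\tau/2)-\sigma s_c\kappa^2\tau^2\leq2\varepsilon-\sigma s_c\kappa^2\tau^2.
\]
Thus $\tau<1$, provided that also $2\varepsilon<\sigma s_c\kappa^2$.
\end{proof}

\section{The two main propositions}\label{sec4}

We fix $\varepsilon$ as in Lemma \ref{lemconcave} and keep the notation of Section \ref{sec3}. The first proposition passes from the scale $R/\Gamma$ to the scale $R$ when the data are small at scale $R$.

\begin{prop}\label{prop1}
There is $\Gamma=\Gamma(N,\sigma,b)\geq2$ with the following property. Let $v$ be a radial solution on $[0,R^2]$ with $E\leq\varepsilon R^{-2(1-s_c)}$, and let $0<t_0\leq R^2$. Suppose that
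\begin{equation}\label{hyp}
m_R(v_0)\leq\Gamma^{-2(1+s_c)},\qquad \int_0^{t_0}K\,dt\leq(R/\Gamma)^{1+s_c},\qquad \max_{[0,t_0]}K\geq R^{-(1-s_c)}.
\end{equation}
Then $t_1=\Gamma^{2+s_c}t_0$ satisfies
\[
t_1\leq R^2\qquad\text{and}\qquad\int_0^{t_1}K\,dt\leq R^{1+s_c}.
\]
\end{prop}

The second proposition is obtained by iterating the first, and it contains all the results stated in the introduction. Set
\[
\mathcal N(f)=\min\big\{\|f\|_{L^{\sigma_c}}^{\sigma_c},\ \|f\|_{\dot H^{s_c}}^2\big\}.
\]

\begin{prop}\label{prop2}
If $v$ is a radial solution on $[0,L^2]$ with $E\leq\varepsilon L^{-2(1-s_c)}$, then
\begin{equation}\label{key}
L\,\|\nabla v_0\|_{L^2}^{\frac1{1-s_c}}\leq\exp\big(C+C\mathcal N(v_0)\big).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop1}]
The rescaled solution $v_R$ of \eqref{scaling} satisfies
\[
\|\nabla v_R(t)\|_{L^2}=R^{1-s_c}K(R^2t),\qquad E[v_R]=R^{2(1-s_c)}E,\qquad m_1(v_R(0))=m_R(v_0).
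\]
So we may assume that $R=1$. By \eqref{flux} and \eqref{hyp},
\[
z\leq A\,\Gamma^{-2-2s_c}\qquad\text{on }[0,t_0],
\]
where $A=A(N,\sigma,b)$ does not depend on $\Gamma$. Since $s_c>0$, we can choose $\Gamma\geq2$ so that
\[
\delta:=A\,\Gamma^{-s_c}<\min\{\varepsilon,\sigma s_c\}.
\]
Then $z<\varepsilon$ on $[0,t_0]$, and $z(t_0)/t_0\leq\delta/t_1$.

Let $\tau\in[t_0,1]$ be the largest time such that $z\leq\varepsilon$ on $[0,\tau]$. By Lemma \ref{lemconcave}, $z''\leq-4\sigma s_cK^2$ on $[0,\tau]$ and $\tau<1$. The maximality of $\tau$ then gives
\[
z(\tau)=\varepsilon,\qquad z'(\tau)\geq0.
\]
Because $z$ is concave on $[0,\tau]$ and $z(0)\geq0$, we have $z'(t_0)\leq z(t_0)/t_0$. This has two consequences. First,
\[
\varepsilon=z(\tau)\leq z(t_0)+(\tau-t_0)z'(t_0)\leq\frac{z(t_0)}{t_0}\,\tau\leq\delta\,\frac\tau{t_1},
\]
so that $t_1<\tau<1$. Second,
\[
4\sigma s_c\int_{t_0}^{\tau}K^2\,dt\leq z'(t_0)-z'(\tau)\leq\frac\delta{t_1}.
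\]
By the Cauchy--Schwarz inequality,
\[
\int_0^{t_1}K\,dt\leq\Gamma^{-1-s_c}+\Big(t_1\int_{t_0}^{t_1}K^2\,dt\Big)^{1/2}
\leq\frac12+\Big(\frac\delta{4\sigma s_c}\Big)^{1/2}\leq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
We may assume that $K(0)>0$ and that $\lambda_0:=K(0)^{-1/(1-s_c)}\leq L$, since otherwise \eqref{key} is trivial. The function $r\mapsto r^{1-s_c}\max_{[0,r^2]}K$ is continuous, vanishes at $r=0$ and is at least $1$ at $r=\lambda_0$. Hence there is $\lambda\in(0,\lambda_0]$ with
\begin{equation}\label{start}
\max_{[0,\lambda^2]}K=\lambda^{-(1-s_c)}.
\end{equation}
Let $R_j=\Gamma^j\lambda$, and let $n\geq0$ be the integer with $R_n\leq L<R_{n+1}$. Call $j\in\{1,\dots,n\}$ \emph{light} if $m_{R_j}(v_0)\leq\Gamma^{-2(1+s_c)}$, and \emph{heavy} otherwise. By \eqref{sum}, the number $h$ of heavy indices satisfies
\[
h\leq C\mathcal N(v_0).
\]

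Put $t_0=\lambda^2$. For $1\leq j\leq n$, put $t_j=\Gamma^{2+s_c}t_{j-1}$ if $j$ is light and $t_j=t_{j-1}$ if $j$ is heavy. We claim that
\begin{equation}\label{induction}
t_j\leq R_j^2\qquad\text{and}\qquad\int_0^{t_j}K\,dt\leq R_j^{1+s_c}\qquad\text{for }0\leq j\leq n.
\end{equation}
For $j=0$ this follows from \eqref{start}. Suppose that it holds for $j-1$. If $j$ is heavy, it holds for $j$ because $R_j>R_{j-1}$. If $j$ is light, it holds for $j$ by Proposition \ref{prop1}, applied with radius $R_j$ and time $t_{j-1}$. Here the energy condition follows from $R_j\leq L$, and the last condition in \eqref{hyp} follows from \eqref{start}, since $t_{j-1}\geq\lambda^2$ and $R_j\geq\lambda$. This proves \eqref{induction}.

For $j=n$, the first inequality in \eqref{induction} reads $\Gamma^{(2+s_c)(n-h)}\leq\Gamma^{2n}$, that is,
\[
s_c\,n\leq(2+s_c)\,h.
\]
Thus $n\leq C\mathcal N(v_0)$, and \eqref{key} follows from $L/\lambda_0\leq L/\lambda<\Gamma^{n+1}$.
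\end{proof}

\section{Finite time blow-up for non-positive energy}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $E[u_0]\leq0$, Proposition \ref{prop2} applies to $u$ for every $L>0$ with $L^2<T^*$. As $\|\nabla u_0\|_{L^2}>0$, squaring \eqref{key} and letting $L^2\uparrow T^*$ gives the stated bound on $T^*$.
\end{proof}

\section{Lower bounds for the critical norms}\label{sec6}

Let $u$ be a radial solution with $T^*<\infty$. Fix $L>0$ so small that $L^2<T^*$ and $E[u_0]\leq\varepsilon L^{-2(1-s_c)}$. For each $t\in[L^2,T^*)$, the function $v(\tau)=\bar u(t-\tau)$ is a radial solution on $[0,L^2]$ with energy $E[u_0]$. Proposition \ref{prop2} therefore gives
\begin{equation}\label{apriori}
\|\nabla u(t)\|_{L^2}\leq L^{-(1-s_c)}\exp\big(C+C\mathcal N(u(t))\big),\qquad L^2\leq t<T^*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Combine \eqref{gradrate} with \eqref{apriori} and take logarithms. For $t$ near $T^*$ we obtain
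\[
\frac{1-s_c}2\,|\log(T^*-t)|\leq C\|u(t)\|_{L^{\sigma_c}}^{\sigma_c}+B,
\]
where $B$ does not depend on $t$. When $t$ is close enough to $T^*$, the constant $B$ is at most half of the left-hand side, and \eqref{rate} follows. The last assertion follows from \eqref{rate} and the embedding $\dot H^{s_c}\subset L^{\sigma_c}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{alternative} and \eqref{apriori}, for $L^2\leq t<T^*$,
\[
c_1(T^*-t)^{-\theta}\leq\|u(t)\|_{\dot H^{s_c}}+\|\nabla u(t)\|_{L^2}\leq B'\exp\big(C\|u(t)\|_{\dot H^{s_c}}^2\big),
\]
where $B'$ does not depend on $t$. Taking logarithms completes the proof.
\end{proof}

\begin{rem}
If $\sigma<2/N$, the argument also covers the non-radial setting of \cite{CF2}. Symmetry was used in only two places. The first is the bound $8K^2$ for the first term in \eqref{vir2}. This holds in general, because the eigenvalues $\partial_r^2\phi$ and $\partial_r\phi/r$ of the Hessian of $\phi$ are at most $2$. The second is \eqref{outer}. To replace it, put $\beta=1+\sigma-\frac{N\sigma}2\in(0,1)$ and take $q=b/\beta$, which again lies in $(2s_c,2)$. The inequalities of H\"older and Sobolev give
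\[
\int_{|x|\geq1}|x|^{-b}|f|^{2\sigma+2}\,dx\leq C\|\nabla f\|_{L^2}^{N\sigma}\,m_1(f)^{\beta}.
\]
Since $N\sigma<2$, Lemma \ref{lemconcave} is proved as before, with $\varepsilon^\beta K^{N\sigma}$ in place of $\varepsilon K^\sigma$. The rest of the proof is unchanged.
\end{rem}

\end{document}
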